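\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\img}{img}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[On uniform canonical bases in Banach lattices and valued fields]
{On uniform canonical bases in Banach lattices and metric valued fields}
\author{Claude}
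\date{Autonomous unpublished manuscript}

\keywords{stable theory, uniform canonical base, Banach lattice, Musielak--Orlicz space, metric valued field, elimination of imaginaries}
\subjclass[2020]{03C45, 03C66, 46B42, 46E30, 12J25}

\begin{abstract}
  Ben Yaacov showed that atomless $L_p$ lattices admit weakly uniform canonical bases in the home sort.
  We prove this for every stable theory of Banach lattices, with arbitrary additional structure, under the sole (and necessary) condition that each type separately has a canonical base there.
  We show that Musielak--Orlicz lattices with the $\Delta_2$ condition, atomless or not, are stable, and give one explicit formula for uniform canonical bases in all of them.
  We also prove that algebraically closed metric valued fields eliminate imaginaries, uniformly, in sorts of seminorms, and that finitely many of these sorts do not suffice.
\end{abstract}

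\maketitle

\section*{Introduction}

A type over a model of a stable theory has a \emph{canonical base}, which is only determined up to inter-definability.
Ben Yaacov \cite{UCB} calls a choice of canonical bases \emph{uniform} if one family of formulae recovers every type from its base, and \emph{weakly uniform} if this becomes true once some real numbers are appended.
Such a choice can always be made in imaginary sorts, but making it in the home sort is a real constraint.
In atomless probability algebras every type has a canonical base consisting of events, and no weakly uniform choice of these exists.
The main theorem of \cite{UCB} is that for atomless $L_p$ lattices one does exist.
The bases known previously \cite{BBH} are not weakly uniform, and new ones are constructed from a Legendre transform, with further arguments for $p=1$ and for types in several variables.

Beyond $L_p$, the best understood lattices are the Nakano spaces with bounded exponent.
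These are stable \cite{Nakano}, and Poitevin \cite{Poitevin} recently found canonical bases in the home sort for atomless ones whose exponent has an interval as its essential range.
His bases are conditional slices, which fail to be weakly uniform already for a constant exponent.
We consider three questions.

The first is to what extent the theorem for $L_p$ depends on $L_p$.
We show in Theorem~\ref{thm:General} that \emph{in a stable theory of Banach lattices, with any additional structure, if canonical bases exist in the home sort then they can be chosen weakly uniformly}.
The same holds for reflexive Banach structures.
It does not hold for all stable theories of Banach structures (Proposition~\ref{prp:Counter}, where the theory is incomplete).
The proof rests on a definable selection lemma, given in Section~\ref{sec:Total}.

The second is for which lattices such bases exist and can be written down.
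In Section~\ref{sec:Orlicz} we prove that every Musielak--Orlicz lattice $E$ with the $\Delta_2$ condition is stable, and that the conditional potentials
\begin{gather*}
  \bE\bigl[\, |\bar f-\bar q u|^{1/2} \bigm| E \,\bigr]^2
  \quad (\bar q\in\bQ^n),
  \qquad \text{where} \quad
  u=\bE\bigl[\, |\bar f|^{1/2} \bigm| E \,\bigr]^2,
\end{gather*}
form a weakly uniform canonical base for $\tp(\bar f/E)$ (Theorem~\ref{thm:Orlicz}).
The formula is the same for all $n$, and for $L_p$ (including $p=1$), Nakano and Orlicz spaces, with or without atoms.
Among atomless Musielak--Orlicz spaces it covers exactly the stable ones.
Even in $L_p$, no finite tuple can replace it.

The third concerns the theory $ACMVF$ of algebraically closed metric valued fields.
It is proved in \cite{UCB} that its sets of uniform canonical bases are definable, a property which Jiang \cite{Jiang} has since characterised in general through the finite cover property.
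The bases themselves are given in \cite{UCB} only for $1$-types, and the problems of $n$-types and of elimination of imaginaries are left open.
Bases for $n$-types, consisting of seminorms, can be read off from the later work \cite{Volumes}.
In Section~\ref{sec:ACMVF} we prove that \emph{every imaginary sort of $ACMVF$ embeds definably in a product of sorts of seminorms} (Theorem~\ref{thm:EI}).
In residue characteristic zero, seminorms in unbounded dimension are needed already for canonical bases of $2$-types (Theorem~\ref{thm:AllSorts}).

Our references for continuous logic and stability are \cite{BBHU,BU}, and for Banach lattices \cite{LT,MN}.

\section{Uniform canonical bases and total definable functions}
\label{sec:Total}

As in \cite{UCB}, theories need not be complete, definable predicates count as formulae, and a Banach space is represented by its unit ball.
Sorts may be imaginary, and include $[0,1]$ and countable products.
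\emph{Definable} means without parameters and uniformly in all models.
Type-definable sets and automorphisms are considered in a monster model of an arbitrary completion, unless another model is named.
We use freely that projections of type-definable sets are type-definable, and that a function with type-definable graph is definable.

Let $T$ be stable.
A map $p\mapsto\Cb(p)$ on types $p(\bar x)$ over models is a \emph{uniform canonical base map} if there are formulae $d\varphi(\bar y,Z)$ such that $\Cb(p)$ is the unique tuple $A$ for which $d\varphi(\bar y,A)$ is the $\varphi$-definition of $p$ for every $\varphi(\bar x,\bar y)$.
A map $c=F\circ\Cb$, with $F$ definable on $\img\Cb$, is a \emph{weakly uniform canonical base map} if each $c(p)$ is a canonical base for $p$.

\begin{fct}[{\cite[Section~1]{UCB}}]
  \label{fct:Basic}
  Uniform canonical base maps exist, have type-definable images, and depend continuously on a realisation of the type.
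  Composing one with a definable injection gives another.
  Omitting coordinates in $[0,1]$ from a uniform map gives a weakly uniform one.
\end{fct}

Conversely, if $c$ is weakly uniform then $\bigl(c(p),\tp(\bar a,c(p))\bigr)$, for $\bar a\vDash p$, is uniform, the second entry being viewed as a tuple in $[0,1]$.
Indeed, it is definable from $\Cb(p)$, and $p$ is the unique non forking extension of its restriction to $c(p)$.

An element of $\dcl(e)$ is the value at $e$ of a definable function on the realisations of $\tp(e)$.
The obstacle to uniformity is that such a function need not extend to the whole sort.

\begin{dfn}
  A sort $S$ \emph{has enough definable functions} if for every element $e$ of any sort $X$, every $a\in S\cap\dcl(e)$ and every $\varepsilon>0$, there is a total definable $F\colon X\to S$ with $d(F(e),a)\le\varepsilon$.
\end{dfn}

\begin{lem}
  \label{lem:Embed}
  Let $\cS$ be a family of sorts with enough definable functions.
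  Let $Y$ be a type-definable subset of a product of sorts $X$, and assume each $e\in Y$ is inter-definable with a tuple from $\cS$.
  Then there is a definable injection of $Y$ in a product of sorts from $\cS\cup\{[0,1]\}$.
  If the language and the product $X$ are countable, countably many factors suffice.
\end{lem}
\begin{proof}
  Take as coordinates all definable functions from $X$ to these sorts.
  If $e,e'\in Y$ have the same image then they have the same type, so $e'=\sigma e$ for an automorphism $\sigma$.
  For each coordinate $F$ we have $\sigma F(e)=F(e')=F(e)$.
  Every element of $\dcl(e)$ is definable over a countable sub-tuple, so these values are dense in $S\cap\dcl(e)$ for each $S\in\cS$.
  Thus $\sigma$ fixes a tuple inter-definable with $e$, and $e=e'$.

  In the countable case, the types of pairs $e\ne e'$ in $Y$ form a second countable space.
  It is covered by the open sets $d(F(x),F(x'))>0$, hence by countably many of them.
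\end{proof}

The next argument follows the pattern of Michael's selection theorem \cite{Michael}.
A statement of the same kind for tracial von Neumann algebras was proved, by other means, by Jekel \cite{Jekel}.

\begin{lem}
  \label{lem:Selection}
  Assume that in every model of a theory $T$ the sort $B$ is the unit ball of a reflexive Banach space, with the norm distance, and that $0$ and $\frac{x+y}{2}$ are definable.
  Then $B$ has enough definable functions.
\end{lem}
\begin{proof}
  Convex combinations are definable, jointly in the vectors and the coefficients, and automorphisms extend to linear isometries.
  Fix a sort $X$.
  By an \emph{$\varepsilon$-selector} we mean a type-definable $R\subseteq X\times B$ all of whose fibres $R_x$ are non empty and of diameter at most $\varepsilon$.

  We start with a local construction.
  Given $a\in B\cap\dcl(e)$ and $\delta>0$, choose a formula with $\varphi(e,y)=\|y-a\|$, and let $D_x=\{y:\varphi(x,y)\le\delta\}$.
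  By compactness, $\tp(e)$ has an open neighbourhood $V$ in the type space of $X$ on which $D_x$ is non empty and of diameter at most $3\delta$.

  Let now $e_0$, $a_0\in B\cap\dcl(e_0)$ and $\varepsilon$ be given.
  Apply the construction with $\delta=\varepsilon/3$, and take a formula $0\le\theta\le1$ which equals $1$ at $e_0$ and vanishes off $V$.
  Let $R^0_x=\theta(x)D_x$ if $\theta(x)>0$, and $R^0_x=\{0\}$ otherwise.
  Since ``$\theta(x)=0$ or $y\in D_x$'' is a closed condition, $R^0$ is an $\varepsilon$-selector, and $a_0\in R^0_{e_0}$.

  We claim that for every $\eta$-selector $R$ there is an $\eta/2$-selector $R'$ such that $\|y-z\|\le2\eta$ whenever $y\in R'_x$ and $z\in R_x$.
  For any $e$, the closed convex hull of $R_e$ is weakly compact and invariant under the automorphisms fixing $e$.
  By the Ryll-Nardzewski theorem, a group of linear isometries preserving a non empty weakly compact convex set has a fixed point in it.
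  We obtain $a\in\dcl(e)$ within $\eta$ of every point of $R_e$.
  Apply the local construction to $e$, $a$ and $\delta=\eta/6$.
  By compactness we may shrink $V$ so that on it, every point of $D_x$ is within $2\eta$ of every point of $R_x$.
  Finitely many such sets $V^i$, with associated $D^i$, cover the type space of $X$.
  For a subordinate partition of unity $(\theta_i)$, the relation
  \begin{gather*}
    R'_x=\Bigl\{ \sum_i\theta_i(x)y_i : y_i\in B, \text{ and } y_i\in D^i_x \text{ whenever } \theta_i(x)>0 \Bigr\}
  \end{gather*}
  is as claimed.

  Iterating, we get $2^{-n}\varepsilon$-selectors $R^n$.
  All sequences $y_n\in R^n_x$ converge to the same point $F(x)$.
  It is the unique point which, for every $n$, lies within $2^{2-n}\varepsilon$ of some point of $R^n_x$.
  Hence the graph of $F$ is type-definable, and $\|F(e_0)-a_0\|\le4\varepsilon$.
\end{proof}

\section{Uniform canonical bases in Banach lattices}
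\label{sec:Lattices}

\begin{fct}[{cf.\ \cite{KM}}]
  \label{fct:c0}
  A Banach structure with a stable theory does not contain the spaces $\ell_\infty^k$ uniformly isomorphically.
\end{fct}
\begin{proof}
  Otherwise an ultrapower contains $c_0$ isomorphically, and by James' distortion theorem a further ultrapower contains it isometrically.
  There, $\|e_i+\sum_{k\le j}e_k\|$ equals $2$ for $i\le j$ and $1$ for $i>j$.
\end{proof}

\begin{thm}
  \label{thm:General}
  Let $T$ be a stable theory of Banach lattices, or a stable theory of Banach spaces all of whose models are reflexive, in either case with arbitrary additional structure.
  For every sort $\bar x$ the following are equivalent.
  \begin{enumerate}
  \item Every type $p(\bar x)$ over a model has a canonical base in the home sort.
  \item There is a weakly uniform canonical base map for such types with values in the home sort.
  \end{enumerate}
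\end{thm}
\begin{proof}
  Only one implication needs proof.
  By Fact~\ref{fct:Basic}, and Lemma~\ref{lem:Embed} for $Y=\img\Cb$, it suffices that the home sort have enough definable functions.
  In the reflexive case this is Lemma~\ref{lem:Selection}.

  For a lattice $E$ we pass to its $2$-convexification $E^{(2)}$ \cite[Section~1.d]{LT}.
  This is the Banach lattice on the same ordered set given by
  \begin{gather*}
    x\oplus y=(x^{1/2}+y^{1/2})^2,
    \qquad
    \lambda\odot x=\lambda^2x,
    \qquad
    \|x\|_{(2)}=\|x\|^{1/2},
  \end{gather*}
  where powers preserve signs and are understood through the Krivine calculus.
  The two lattices have the same unit ball.
  The Krivine calculus is definable \cite[Section~3]{UCB}, so the midpoint and the distance of $E^{(2)}$ are definable on this ball.
  By compactness the two distances are uniformly equivalent, and they give rise to the same definable functions.
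  By Lemma~\ref{lem:Selection} it remains to see that $E^{(2)}$ is reflexive.

  A Banach lattice is reflexive unless it has a sub-lattice isomorphic to $c_0$ or to $\ell_1$ \cite[Theorem~2.4.15]{MN}.
  For disjoint positive unit vectors $x_i$ we have
  \begin{gather*}
    \Bigl\|\bigoplus_i\lambda_i\odot x_i\Bigr\|_{(2)}
    =\Bigl\|\sum_i|\lambda_i|^2x_i\Bigr\|^{1/2}
    \le\Bigl(\sum_i|\lambda_i|^2\Bigr)^{1/2}.
  \end{gather*}
  The inequality excludes $\ell_1$.
  By the equality, a copy of $c_0$ in $E^{(2)}$ would give one in $E$, contrary to Fact~\ref{fct:c0}.
\end{proof}

\begin{rmk}
  The first condition is not automatic.
  Let $E$ be a saturated atomless $L_1$ lattice, so the lattice $E\oplus_2E$ is stable.
  Consider the type of a positive unit vector in the first summand of an extension, orthogonal to $E\oplus_2E$.
  It is moved by the exchange of the summands, but it is fixed by $\Aut(E)^2$, which fixes no non zero vector.
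\end{rmk}

Stability and convexity alone do not suffice for Theorem~\ref{thm:General}.

\begin{prp}
  \label{prp:Counter}
  There is a stable (incomplete) theory of Banach spaces with additional structure in which every $n$-type over a model has a canonical base in the home sort, but which has no weakly uniform canonical base map for $1$-types in that sort.
\end{prp}
\begin{proof}
  Let $A=\{\pm1\}^2$, with characters $1,\alpha,\beta,\alpha\beta$.
  For an atomless $L_1$ lattice $E$ and $t\in[0,1]$ let
  \begin{gather*}
    Y_t(E)=\Bigl\{ \bigl((f_\chi)_\chi,\, g,\, (r_\chi)_{\chi\ne1}\bigr)\in E^4\times E\times\bR^3 : \textstyle\int g=t\,r_\alpha \Bigr\},
  \end{gather*}
  with the maximum norm.
  The group $A$ acts on it, multiplying $f_\chi$ and $r_\chi$ by $\chi$, and $g$ by $\alpha$.
  We name as predicates $t\,r_{\alpha\beta}$, and every $A$-invariant formula of the theory of $E$ in the coordinates of finitely many vectors.
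  Let $T$ be the common theory of these structures.
  A small error in the defining equation can be corrected by a small change of $g$.
  So $Y_t(E)$ is interpretable in $E$, and the construction commutes with ultraproducts in $(t,E)$.
  Hence $T$ is stable, and its monster models may be taken to be the $Y_t(E)$, for a large saturated $E$.

  Invariant formulae separate $A$-orbits of types.
  As $A$ is finite, every automorphism of $Y_t(E)$ therefore agrees with one coming from $\Aut(E)$ up to an element of $A$.
  Thus $\Aut(Y_t(E))=\Aut(E)\times A_t$, where $A_0=A$ and $A_t=\ker(\alpha\beta)$ for $t>0$.
  For each character $\chi$ of $A_t$ there is, unless $\chi$ is trivial, a non zero vector on which this group acts through $\chi$.
  Indeed, for $t=0$ we have the three axes $r_\chi$, and for $t>0$ the axis $r_\beta$ is enough.

  Let $p$ be a global type, $H$ its stabiliser, and $\bar H$ the image of $H$ in $A_t$.
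  Naming the vector with $r_\beta=r_{\alpha\beta}=1$ and all other coordinates zero recovers the full structure of $E$.
  Since $E$ has canonical bases in its home sort \cite{BBH}, the group $H\cap\Aut(E)$ is the point-wise stabiliser of its space of fixed vectors $C\subseteq E$.
  It is normal in $H$, so $\bar H$ acts linearly on $C$, via $(\sigma,a)\mapsto\sigma|_C$.
  Suppose that an automorphism $(\sigma,a)$ fixes every vector fixed by $H$.
  By the previous paragraph, each character trivial on $\bar H$ is trivial on $a$.
  So $a\in\bar H$, and multiplying by an element of $H$ we may assume that $a=1$.
  Now $C$ is spanned by eigenvectors of $\bar H$.
  An eigenvector with character $\chi|_{\bar H}$, placed in the coordinate $f_\chi$, is fixed by $H$, and therefore by $\sigma$.
  Thus $\sigma$ fixes $C$ and belongs to $H$.
  This shows that the vectors fixed by $H$ form a canonical base for $p$.

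  Finally, let $p_t$ be the type over $Y_t(E)$ of a vector whose only non zero coordinate is $f_\alpha$, this being positive, of norm one and orthogonal to $E$.
  Let $c$ be a coordinate of a weakly uniform map into the home sort.
  Since $\Aut(E)$ fixes $p_t$, the coordinates $f_\chi$ and $g$ of $c(p_t)$ vanish.
  For $t>0$ this forces $r_\alpha=0$.
  An ultraproduct of the $p_t$ as $t\to0$ is the type $p_0$ over an ultrapower, $c$ commutes with ultraproducts, and $|r_\alpha|$ is a formula.
  So $r_\alpha=0$ in $c(p_0)$ as well.
  Since $\ker\alpha$ fixes $p_0$, also $r_\beta=r_{\alpha\beta}=0$ there.
  Thus $c(p_0)=0$ for every coordinate $c$, although $p_0$ is not fixed by $A$.
\end{proof}

\begin{qst}
  Is there a complete theory as in Proposition~\ref{prp:Counter}?
\end{qst}

\section{Uniform canonical bases in Orlicz lattices}
\label{sec:Orlicz}

Orlicz function spaces with the $\Delta_2$ condition are stable in the sense of Krivine and Maurey, by a theorem of Garling \cite{Garling}.
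That notion concerns the formula $\|x+y\|$ in one space, whereas we need all formulae in all models.
We shall describe types through conditional distributions, as is done in \cite{BBH,Poitevin}, but without relying on quantifier elimination.

\begin{dfn}
  By an \emph{Orlicz lattice} we mean a Banach lattice $E$ which admits a \emph{modular}, namely a convex function $\Theta\colon E\to[0,\infty)$ such that:
  \begin{enumerate}
  \item $|f|\le|g|$ implies $\Theta(f)\le\Theta(g)$, and $f\perp g$ implies $\Theta(f+g)=\Theta(f)+\Theta(g)$;
  \item $\|f\|\le1$ if and only if $\Theta(f)\le1$;
  \item $\Theta$ is bounded on bounded sets.
  \end{enumerate}
\end{dfn}

The examples we have in mind are the Musielak--Orlicz spaces $L^\Phi(\mu)$, with the Luxemburg norm and $\Theta(f)=\int\Phi(\omega,|f(\omega)|)\,d\mu$.
Here $\Phi$ is measurable in $\omega$, and each $\Phi(\omega,\cdot)$ is a Young function.
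The last requirement follows from the \emph{$\Delta_2$ condition}
\begin{gather*}
  \Phi(\omega,2s)\le C\,\Phi(\omega,s)+h(\omega), \qquad h\in L_1(\mu).
\end{gather*}
Taking $\Phi(\omega,s)=s^{p(\omega)}$, with $p\ge1$ bounded, gives the Nakano spaces.

By convexity, a modular is Lipschitz on each ball, with $\Theta(f)\le\|f\|$ inside the unit ball and $\Theta(f)\ge\|f\|$ outside.
In particular $\Theta(f)=1$ exactly when $\|f\|=1$.
Fix constants $(b_k)$, and consider the Orlicz lattices of dimension at least three with a modular bounded by $b_k$ on the ball of radius $k$, for each $k$.
This class is closed under ultraproducts and elementary sub-structures.
We denote its theory, in the pure language of Banach lattices, by $OL$.
(A finite-dimensional lattice has only realised types, so nothing is lost by the restriction on the dimension.)
Recall that a \emph{component} of $u\ge0$ is an element $v$ with $v\wedge(u-v)=0$.

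An Orlicz lattice is order continuous: infinitely many disjoint $0\le f_k\le f$ with $\|f_k\|\ge\varepsilon$ would make $\Theta(f/\varepsilon)$ infinite.
For Nakano spaces the following lemma is in \cite{Nakano}.

\begin{lem}
  \label{lem:Modular}
  The restriction of the modular to the unit ball is unique, and definable in $OL$.
\end{lem}
\begin{proof}
  Let $\Theta,\Theta'$ be two modulars and $e_1,e_2,e_3$ disjoint positive unit vectors.
  The maps $t\mapsto\Theta(te_i)$ take $[0,1]$ onto itself, and $\sum\Theta(t_ie_i)=1$ if and only if $\sum\Theta'(t_ie_i)=1$.
  It follows that $\Theta'(te_i)=h_i(\Theta(te_i))$ for non decreasing $h_i\colon[0,1]\to[0,1]$ fixing $0$ and $1$, and that $\sum h_i(s_i)=1$ whenever $\sum s_i=1$.
  Thus $h_1(s)+h_2(s')$ depends only on $s+s'\le1$.
  So $h_1=h_2$ is additive and monotone, hence the identity, and likewise for $h_3$.
  A positive element is either a sum of three disjoint non zero elements or a sum of at most two atoms, and every atom belongs to a disjoint triple.
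  Therefore $\Theta=\Theta'$ on the unit ball.
  The expansions by $\Theta$ form an elementary class, and Beth's theorem \cite[Theorem~9.32]{BBHU} concludes.
\end{proof}

We recall the standard concrete presentation of $E\vDash OL$ (see \cite{Wnuk}).
Choose a maximal disjoint family of positive elements $(u_i)$, each of which is an atom or has no atom below it.
The components of $u_i$ form a measure algebra under the strictly positive finite measure
\begin{gather}
  \label{eq:Measure}
  \mu(v)=\sum_{k\ge1}2^{-k}\frac{\Theta(kv)}{1+\Theta(ku_i)}.
\end{gather}
Let $\Omega_i$ be a corresponding measure space, and $(\Omega,\Sigma,\mu)$ their direct sum.
By Freudenthal's spectral theorem, $E$ is an ideal of measurable functions on $\Omega$, with $u_i=\mathbf 1_{\Omega_i}$.
For rational $s\ge0$ let $\Phi(\cdot,s)$ be the density of the measure $v\mapsto\Theta(sv)$.
Almost everywhere this extends to a convex, non decreasing and unbounded function of $s$.
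By order continuity, $\Theta(f)=\int\Phi(\omega,|f|)\,d\mu$.
Conversely, a measurable $f$ for which this integral is finite belongs to $E$.
Indeed, its truncations are bounded in norm, so the integral is finite for every multiple of $f$, and by dominated convergence the truncations are Cauchy.

Let $F=E^\cU$, where $\cU$ is countably incomplete, with the induced modular.
Every elementary extension of $E$ embeds over $E$ in such an ultrapower.
Write $F=F_0\oplus F_1$, where $F_0=E^{\perp\perp}$ and $F_1=E^\perp$, and accordingly $f=f^0+f^1$.

\begin{lem}
  \label{lem:Extension}
  The family $(u_i)$ presents $F_0$ on a measure space $\Omega'=\bigsqcup\Omega'_i$ extending $\Omega$, with the same, $\Sigma$-measurable, function $\Phi$.
  The measure algebra of $\Omega_i'$ is the ultrapower of that of $\Omega_i$.
\end{lem}
\begin{proof}
  If $0\le g\le w$ in $E$, then $v=w\mathbf 1_{\{g>w/2\}}$ satisfies $|g-v|=g\wedge(w-g)$.
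  Hence every component of $w$ in $F$ is represented by components of $w$ in $E$.
  As the series \eqref{eq:Measure} converges uniformly, the second assertion follows.
  Suppose that $r\le\Phi(\cdot,s)\le r'$ on a component $w\in E$ of $u_i$.
  Then $r\mu(v)\le\Theta(sv)\le r'\mu(v)$ for all components $v$ of $w$ in $E$, and so for all those in $F$.
  The density computed in $F$ therefore also lies in $[r,r']$ on $w$, and the two densities agree.
\end{proof}

For $f\in F$ we may now define
\begin{gather*}
  m_E(f)=\bE\bigl[\,|f^0|^{1/2}\bigm|\Sigma\,\bigr]^2.
\end{gather*}
Since $\Phi(\omega,s^2)$ is convex in $s$ and $\Sigma$-measurable, Jensen's inequality shows that $m_E(f)\in E$ and $\|m_E(f)\|\le\|f\|$.
The square root matters: in $L_1$, the ordinary conditional expectation is not uniformly definable from the canonical base \cite[Section~3]{UCB}.

\begin{lem}
  \label{lem:Mean}
  There is a formula $I(x,y)$ of $OL$ such that, for $\|f\|\le1$, $m_E(f)$ is the unique $g\ge0$ in the unit ball of $E$ with $I(g,w)=I(f,w)$ for all $w$ in the unit ball of $E$.
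  In particular, $m_E(f)$ depends only on $\tp(f/E)$.
\end{lem}
\begin{proof}
  For $f,w$ in the unit ball of any model let
  \begin{gather*}
    I(f,w)=\int_{\{w\ne0\}}|f/w|^{1/2}\,\Phi(\omega,|w|)\,d\mu,
  \end{gather*}
  and define $I_N$ likewise, with $|f/w|^{1/2}\wedge N$ in place of $|f/w|^{1/2}$.
  Where $|f|>N^2|w|>0$, convexity gives $\Phi(\omega,|w|)\le|w/f|\,\Phi(\omega,|f|)$.
  Hence $0\le I-I_N\le1/N$, and it suffices to see that $I_N$ is a formula for every integer $N\ge1$.
  Let $h=|f|^{1/2}|w|^{1/2}\wedge N|w|$, which is definable by the Krivine calculus.
  Approximating $h/|w|$ by step functions, we see that $I_N(f,w)=r$ if and only if for every $k$ there are components $v_1,\dots,v_{Nk}$ of $|w|$ with
  \begin{gather*}
    \Bigl|kh-\sum_jv_j\Bigr|\le|w|,
    \qquad
    \Bigl|kr-\sum_j\Theta(v_j)\Bigr|\le1.
  \end{gather*}
  By Lemma~\ref{lem:Modular} the graph of $I_N$ is type-definable, as required.

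  For $w\in E$ the weight $|w|^{-1/2}\Phi(\omega,|w|)$ is $\Sigma$-measurable, so $I(f,w)=I(m_E(f),w)$.
  If $g,g'\in E$ are positive and $g>g'$ on a non null set, take a unit vector $w$ supported there.
  Since $\Theta(w)=1$, we get $I(g,w)>I(g',w)$.
\end{proof}

For a tuple $\bar f\in F^n$ let $|\bar f|=(\sum|f_j|^2)^{1/2}\in F$.
We define its \emph{conditional potentials} by
\begin{gather*}
  u=m_E\bigl(|\bar f|\bigr),
  \qquad
  \Pi_{\bar q}(\bar f/E)=m_E\bigl(|\bar f-\bar qu|\bigr)
  \quad\text{for } \bar q\in\bQ^n.
\end{gather*}
Thus $\Pi_{\bar 0}=u$.
To remain in the unit ball, one divides $\Pi_{\bar q}$ by $n(1+|\bar q|)$, which we do tacitly.

\begin{lem}
  \label{lem:Potential}
  The conditional potentials determine the conditional distribution of $\bar f^0$ given $\Sigma$.
\end{lem}
\begin{proof}
  Let $(\lambda_\omega)$ be this conditional distribution.
  Where $u(\omega)=0$ it is the Dirac mass at $0$.
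  Almost everywhere else, the $\Pi_{\bar q}(\omega)^{1/2}$ are the values of the continuous function $y\mapsto\int|x-y|^{1/2}\,d\lambda_\omega(x)$ on the dense set $u(\omega)\bQ^n$.
  It is classical that this function determines the measure.
  Indeed, $|x|^{1/2}=\kappa\int(1-\cos\langle\xi,x\rangle)\,|\xi|^{-n-1/2}\,d\xi$ for some $\kappa>0$.
  If $\rho$ is the difference of two probability measures giving the same finite function, then
  \begin{gather*}
    0=\iint|x-y|^{1/2}\,d\rho(x)\,d\rho(y)=-\kappa\int|\hat\rho(\xi)|^2\,|\xi|^{-n-1/2}\,d\xi,
  \end{gather*}
  so $\rho=0$.
\end{proof}

\begin{lem}
  \label{lem:Types}
  Assume that $\bar f,\bar g\in F^n$ have the same conditional potentials, and that $(F_1,\Theta,\bar f^1)\equiv(F_1,\Theta,\bar g^1)$.
  Then $\tp(\bar f/E)=\tp(\bar g/E)$.
\end{lem}
\begin{proof}
  View $\Phi$ as the sequence of random variables $\Phi(\cdot,s)$, $s$ rational.
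  For finite tuples in $F_0$ write $\bar a\sim\bar b$ if $(\Phi,\bar a)$ and $(\Phi,\bar b)$ have the same distribution on each $\Omega'_i$.
  This relation preserves modulars of lattice terms, and therefore their norms.
  It also has the back-and-forth property.
  Indeed, by Lemma~\ref{lem:Extension} each $\Omega_i'$ is either a single atom or has an $\aleph_1$-saturated atomless measure algebra.
  In the latter case it carries a uniformly distributed variable independent from $(\Phi,\bar b)$.
  In either case, given $a'\in F_0$, there is a function $b'$ on $\Omega'_i$ such that $(\Phi,\bar b,b')$ is distributed as $(\Phi,\bar a,a')$.
  The function obtained by gluing these has the same modular integrals as $a'$, so it lies in $F_0$ and has the same norm.

  Let $\bar e\in E$ be a finite tuple.
  Since $\Phi$ and $\bar e$ are $\Sigma$-measurable, Lemma~\ref{lem:Potential} gives $\bar e\bar f^0\sim\bar e\bar g^0$.
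  Thus $\bar e\bar f^0\bar f^1$ and $\bar e\bar g^0\bar g^1$ have the same type in the two-sorted disjoint union of $(F_0,\Theta)$ and $(F_1,\Theta)$.
  By the Keisler--Shelah theorem, an automorphism of some ultrapower $(F_0^\cV,F_1^\cV)$ takes one to the other.
  The unit ball of $F^\cV=F_0^\cV\oplus F_1^\cV$ is given by $\Theta(h^0)+\Theta(h^1)\le1$, so we obtain an automorphism of $F^\cV$ taking $\bar e\bar f$ to $\bar e\bar g$.
\end{proof}

\begin{thm}
  \label{thm:Orlicz}
  The theory $OL$ is stable.
  For every $n$, the tuple
  \begin{gather*}
    \Pi(\bar f/E)=\bigl(\Pi_{\bar q}(\bar f/E)\bigr)_{\bar q\in\bQ^n}
  \end{gather*}
  is a weakly uniform canonical base for the $n$-type $\tp(\bar f/E)$, in the home sort.
  Together with $\tp\bigl(\bar f,\Pi(\bar f/E)\bigr)$ it is a uniform canonical base.
\end{thm}
\begin{proof}
  Choose $F=E^\cU$ realising all types over $E$.
  By Lemma~\ref{lem:Types}, each of these is determined by a countable tuple in $E$ and a complete theory in a countable language.
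  There are thus at most $|E|^{\aleph_0}$ of them, and $OL$ is stable.

  Let $\Cb$ be any uniform canonical base map.
  The predicates $I(|\bar f|,w)$ and $I(|\bar f-\bar qu|,w)$, suitably scaled, are uniformly definable from $\Cb(\bar f/E)$ as functions of $u,w\in E$.
  By Lemma~\ref{lem:Mean}, applied twice, the graph of $\Cb(\bar f/E)\mapsto\Pi(\bar f/E)$ is type-definable, so this map is definable.

  Lastly, let $E$ be a monster model, and let $\sigma\in\Aut(E)$ fix $\Pi(\bar f/E)$.
  The automorphism $\sigma^\cU$ of $F$ preserves $F_1$ and, by Lemma~\ref{lem:Modular}, the modular on the unit ball.
  Hence Lemma~\ref{lem:Types} applies to $\bar f$ and $\sigma^\cU\bar f$, so $\sigma$ fixes $\tp(\bar f/E)$.
  Thus $\Pi(\bar f/E)$ is a canonical base.
  The last assertion is the observation following Fact~\ref{fct:Basic}.
\end{proof}

In the atomless case the range of this theorem is exact.

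\begin{cor}
  A Musielak--Orlicz lattice $L^\Phi(\mu)$ over an atomless $\sigma$-finite measure is stable if and only if its modular is bounded on bounded sets.
  Whenever it is stable, the conditional potentials are weakly uniform canonical bases.
\end{cor}
\begin{proof}
  If the modular is bounded on bounded sets, Theorem~\ref{thm:Orlicz} applies.
  Otherwise there is $R$ such that for each $k$ some $f\ge0$ has $\|f\|\le1$ and $\Theta(Rf)>k$.
  As $\mu$ is atomless, $f$ splits into $k$ components $f_j$ with $\Theta(Rf_j)>1$, so $\|f_j\|>1/R$.
  These span an $R$-isomorphic copy of $\ell_\infty^k$, and we conclude by Fact~\ref{fct:c0}.
\end{proof}

Like the bases of \cite{UCB}, ours are infinite tuples.
This is unavoidable.

\begin{prp}
  The theory of atomless $L_p$ lattices has no weakly uniform canonical base map for $1$-types into a finite power of the home sort.
\end{prp}
\begin{proof}
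  Let $c$ be one, with $k$ coordinates.
  Let $E=L_p(\Omega)$ be saturated, $a,b\in E$ disjoint positive unit vectors, and $\sigma$ an automorphism exchanging them.
  For $z$ in the unit sphere of $\bR^{k+1}$ let $h_z$ take the values $3j+z_j$, $0\le j\le k$, on $k+1$ equal sub-intervals of $[0,1]$.
  The distribution of $h_z$ determines $z$.
  Let $p_z$ be the type over $E$ of a fixed small multiple of $a\otimes h_z+b\otimes h_{-z}\in L_p(\Omega\times[0,1])$.
  Then $\sigma p_z=p_{-z}\ne p_z$.

  The conditional potentials of $p_z$ lie in the span of $a$ and $b$, which, being a closed sub-lattice, is definably closed \cite{BBH}.
  Hence $c(p_z)=\xi(z)a+\eta(z)b$ for continuous $\bR^k$-valued $\xi,\eta$, and applying $\sigma$ shows that $\eta(z)=\xi(-z)$.
  By the Borsuk--Ulam theorem, $\xi(z)=\xi(-z)$ for some $z$.
  Then $\sigma$ fixes $c(p_z)$ and moves $p_z$, a contradiction.
\end{proof}

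\section{Canonical bases and imaginaries in $ACMVF$}
\label{sec:ACMVF}

We recall from \cite{MVF} that the models of $ACMVF$ correspond to complete, algebraically closed fields $K$ with a non trivial ultra-metric absolute value, and that we may take as sorts all the projective spaces $\bP^n(K)$.
Let $\|\cdot\|$ denote the maximum norm.
Absolute values of multi-homogeneous integer polynomials, evaluated at representatives of norm one, are formulae.
The theory is stable and eliminates quantifiers.
By the Segre embedding, a finite tuple may be treated as one projective point.

Let $S_n(K)$ be the set of ultra-metric seminorms $\nu\le\|\cdot\|$ on $K^n$, with the complete metric $\sup_{\|v\|=1}|\nu(v)-\nu'(v)|$.
The seminorms
\begin{gather*}
  v\mapsto\max_{i<n}r_i|\langle\ell_i,v\rangle|,
  \qquad r_i\in[0,1],\quad \|\ell_i\|=1,
\end{gather*}
are dense in it, since finite-dimensional normed spaces over $K$ have almost orthogonal bases (see \cite[Section~1]{Volumes}).
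Thus $S_n$ is the imaginary sort of canonical parameters for this formula.
It follows that a uniformly definable family of such seminorms yields a definable function into $S_n$.
Note that $S_1=[0,1]$, and that $\bP^{n-1}$ embeds definably in $S_n$.
These sorts are the metric counterparts of the sorts of lattices of Haskell, Hrushovski and Macpherson \cite{HHM}.

The following is a reformulation of Ben Yaacov's description of the definitions of types in \cite[Section~1]{Volumes}.
It parallels the coding of stably dominated types by Hrushovski and Loeser \cite{HL}.

\begin{fct}
  \label{fct:ACMVFBase}
  For $[a]\in\bP^n$ in an extension of $K$, with $\|a\|=1$, let $\nu_d(P)=|P(a)|$ for homogeneous $P\in K[X_0,\dots,X_n]$ of degree $d$.
  Then $(\nu_d)_{d\ge1}$ is a uniform canonical base for $\tp([a]/K)$.
\end{fct}
\begin{proof}
  Identify $P$ with its tuple of coefficients.
  Then $\nu_d$ is a seminorm below $\|\cdot\|$, uniformly definable from any uniform canonical base.
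  By quantifier elimination the $\nu_d$ determine the type, so Fact~\ref{fct:Basic} applies.
\end{proof}

By stability this gives weak elimination of imaginaries.
For full elimination we must code compact sets of conjugates, which we do by reducing to finite ones.
Until Theorem~\ref{thm:EI} is proved, $K$ is a monster model.
By saturation it is spherically complete and $|K|=[0,\infty)$.
Over such a field any two norms on $K^n$ have a common orthogonal basis \cite[Section~1]{BE}.

\begin{lem}
  \label{lem:FiniteOrbit}
  Let $e$ be an imaginary.
  Every $\nu\in S_n\cap\acl(e)$ is a limit of norms in $S_n$ each having finitely many conjugates over $e$.
\end{lem}
\begin{proof}
  Replacing $\nu$ with $\max(\nu,\varepsilon\|\cdot\|)$ we may assume it is a norm.
  Choose a basis $(v_i)$, orthonormal for $\|\cdot\|$, with $\nu(\sum x_iv_i)=\max s_i|x_i|$, where $0<s_i\le1$.
  For $0<\tau<1$ put $\nu^\tau(\sum x_iv_i)=\max s_i^\tau|x_i|$, so $\nu^\tau\to\nu$ as $\tau\to1$.
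  Fix $\tau$, and take $\delta>0$ such that
  \begin{gather*}
    (s_j+\delta)/s_i\le(s_j/s_i)^\tau \qquad\text{whenever } s_j<s_i.
  \end{gather*}

  Let $\sigma$ be an automorphism with $d(\nu,\sigma\nu)\le\delta$, and write $\sigma v_j=\sum_i g_{ij}v_i$.
  Then $|g_{ij}|\le1$ and $s_i|g_{ij}|\le\nu(\sigma v_j)\le s_j+\delta$.
  Using the first bound when $s_i\le s_j$ and the second otherwise, we get $s_i^\tau|g_{ij}|\le s_j^\tau$.
  Thus $\nu^\tau\le\sigma(\nu^\tau)$ on the basis $(\sigma v_j)$, and since this basis is orthogonal for $\sigma(\nu^\tau)$, everywhere.
  The same applies to $\sigma^{-1}$, so $\sigma$ fixes $\nu^\tau$.
  The orbit of $\nu$ over $e$ is totally bounded, and therefore that of $\nu^\tau$ is finite.
\end{proof}

The idea of coding a finite set by a symmetrised product of generic types is taken from Johnson's treatment of $ACVF$ \cite{Johnson}.

\begin{lem}
  \label{lem:FiniteSet}
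  Every finite set $Z$ of norms in $S_n$ has a code in the sorts $(S_m)_m$.
\end{lem}
\begin{proof}
  View $K^n$ as the space of linear forms in $K[X_1,\dots,X_n]$.
  A norm $\nu$ has a largest extension to a multiplicative ultra-metric norm on this ring which agrees with $|\cdot|$ on $K$, namely the weighted Gauss norm in any orthogonal basis.
  This gives a type $p_\nu$ over $K$ of a point in affine $n$-space.
  The map $\nu\mapsto p_\nu$ is injective and commutes with automorphisms.

  Take independent realisations $a_\nu\vDash p_\nu$, for $\nu\in Z$.
  By stability, the type of this family over $K$ involves no choice, in particular no ordering of $Z$.
  Let $q_Z$ be the type over $K$ of the coefficients of
  \begin{gather*}
    \prod_{\nu\in Z}\bigl(Y_0+a_{\nu,1}Y_1+\dots+a_{\nu,n}Y_n\bigr).
  \end{gather*}
  The map $Z\mapsto q_Z$ commutes with automorphisms.
  By unique factorisation $q_Z$ determines $\{p_\nu:\nu\in Z\}$, and hence $Z$.
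  So the canonical base of $q_Z$ given by Fact~\ref{fct:ACMVFBase} is a code for $Z$.
\end{proof}

\begin{thm}
  \label{thm:EI}
  Every imaginary sort of $ACMVF$ admits a definable injection in a countable product of sorts $S_n$, uniformly in all characteristics.
  In particular, $ACMVF$ eliminates imaginaries in these sorts.
\end{thm}
\begin{proof}
  We first code a single imaginary $e$.
  Take a countable real tuple $a$ with $e\in\dcl(a)$, and a global non forking extension $p$ of $\tp(a/e)$.
  Its canonical base lies in $\acl(e)$, and every automorphism fixing $p$ fixes $e$.
  By Fact~\ref{fct:ACMVFBase} this base may be taken in the sorts $S_n$.
  By Lemma~\ref{lem:FiniteOrbit}, we obtain a countable tuple $C$ of norms, each with finitely many conjugates over $e$, such that $e\in\dcl(C)$.

  A finite tuple of norms is inter-definable with a single norm, their orthogonal sum.
  So by Lemma~\ref{lem:FiniteSet}, the orbit over $e$ of each finite sub-tuple of $C$ has a code.
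  These codes lie in $\dcl(e)$.
  If $\sigma$ fixes them all then $\sigma C\equiv_eC$, so $\sigma$ agrees on $C$ with an automorphism fixing $e$, whence $\sigma e=e$.
  Thus $e$ is inter-definable with the tuple of these codes.

  By Lemma~\ref{lem:Embed}, it remains to check that $S_n$ has enough definable functions.
  Let $\nu\in S_n\cap\dcl(e)$, and choose a formula $\varphi\ge0$ with $\varphi(e,y)=d(y,\nu)$.
  Then
  \begin{gather*}
    F(x)(v)=\sup_{y\in S_n}\bigl(1-\varphi(x,y)/\varepsilon\bigr)^+\,y(v)
  \end{gather*}
  is a uniformly definable family of ultra-metric seminorms below $\|\cdot\|$, and $\nu\le F(e)\le\nu+\varepsilon\|\cdot\|$.
\end{proof}

For $1$-types a single imaginary sort is enough \cite[Section~5]{UCB}.
With two variables this is no longer so.
In $ACVF$, the need for infinitely many geometric sorts is shown in \cite[Section~3.5]{HHM}, and we borrow from there the idea of comparing triangular groups of different sizes.
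Having no residue field sort, we use derivations.

\begin{thm}
  \label{thm:AllSorts}
  In residue characteristic zero, for every $m\ge2$ there is a $2$-type over a model which has no canonical base in the sorts $S_1,\dots,S_m$.
\end{thm}
\begin{proof}
  Let $k$ be the algebraic closure of $\bQ(a,b_0,\dots,b_{m-1})$, the generators being algebraically independent.
  Let $K=k((t^{\bR}))$ be the Hahn field, with $|t|=1/2$, and $O$ its valuation ring.
  A derivation $\partial$ of $k$ acts on $K$ coefficient-wise, with $|\partial x|\le|x|$.
  For $j\ge1$, $\exp(t^j\partial)$ is then an isometric automorphism of $K$ fixing $t$.
  Put
  \begin{gather*}
    \partial_1=\partial_a+\sum_{j<m-1}b_{j+1}\partial_{b_j},
    \qquad
    \partial_2=\partial_{b_{m-1}},
    \\
    D_i=t\partial_i,
    \qquad
    \sigma_i=\exp D_i\quad(i=1,2),
    \qquad
    \sigma_3=\exp(t^{m-1}\partial_{b_0}).
  \end{gather*}
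  Since $[\partial_1,\partial_{b_{j+1}}]=-\partial_{b_j}$, the operator $t^m\partial_{b_0}$ is an integer combination of products of $m$ factors $D_i$.

  We claim that if $\sigma_1$ and $\sigma_2$ fix $\nu\in S_l(K)$, where $l\le m$, then so does $\sigma_3$.
  Let $\Lambda=\{v\in K^l:\nu(v)\le1\}$.
  This is a closed $O$-module, in particular a $\bQ$-vector space, and it determines $\nu$.
  It is preserved by $\sigma_i$, hence by $D_i=\log\sigma_i$, acting coordinate-wise.
  Let $\Lambda_j=\Lambda\cap(K^j\times\{0\})$.
  If $v\in\Lambda_j$ has $j$th coordinate $x\ne0$, then $\partial_ix/x\in O$ and
  \begin{gather*}
    D_iv-t(\partial_ix/x)\,v\in\Lambda_{j-1}.
  \end{gather*}
  If $x=0$ then $D_iv\in\Lambda_{j-1}$.
  Thus $D_i\Lambda_j\subseteq\Lambda_{j-1}+t\Lambda$, and every product of $m$ factors $D_i$ maps $\Lambda$ into $t\Lambda$.
  Consequently $t^{m-1}\partial_{b_0}$ preserves $\Lambda$, and so do $\sigma_3^{\pm1}$, proving the claim.

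  Call a pair $(\xi,\zeta)$ \emph{generic} if $|Q(\xi,\zeta)|=\|Q\|$ for all $Q\in K[X,Y]$.
  This property is invariant under polynomial automorphisms of the plane over $O$.
  Let $P(X)=\sum_{j<m}b_j(X-a)^j/j!$, and let $p(x,y)$ be the type over $K$ saying that
  \begin{gather*}
    (\xi,\zeta)=\Bigl(\frac{x-a}{t},\frac{y-P(x)}{t^m}\Bigr)
  \end{gather*}
  is generic.
  The coefficients of $P$ are annihilated by $\partial_1$.
  Hence $\sigma_1p$, $\sigma_2p$ and $\sigma_3p$ say, respectively, that
  \begin{gather*}
    (\xi-1,\zeta),
    \qquad
    \bigl(\xi,\zeta-\xi^{m-1}/(m-1)!\bigr),
    \qquad
    (\xi,\zeta-t^{-1})
  \end{gather*}
  is generic.
  So $\sigma_1$ and $\sigma_2$ fix $p$, while $\sigma_3$ does not, because $|t^{-1}|>1$.
  A canonical base for $p$ in $S_1,\dots,S_m$ would lie in $K^{eq}$ and be fixed by $\sigma_1$ and $\sigma_2$.
  By the claim it would be fixed by $\sigma_3$, a contradiction.
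\end{proof}

We do not know whether Theorem~\ref{thm:AllSorts} holds in positive residue characteristic.

\end{document}
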